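# The greedy algorithm proves the Erdős–Sós theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that every graph of average degree greater than $k-2$ contains every tree on $k$ vertices. The proof has no induction and no case distinction. We add a universal vertex to the graph and embed the tree greedily along an ordering of the vertices. The only lemma needed is that the number of orderings producing a given embedding does not depend on the vertex of the tree at which we start. The theorem of Reed and Stein on the extremal cases of the Erdős–Sós conjecture is a special case.

## 1. Introduction

Graphs are finite, simple and have at least one vertex. We write $d(G)$ for the average degree of $G$. A graph is *robust* if each of its proper subgraphs has smaller average degree. Reed and Stein proved the following.

**Theorem A** ([7, Theorem 1.3]). *There is a constant $\mu>0$ such that the following holds for every $k\in\mathbb N$. If $G$ is robust, $d(G)>k-2$, and $G$ has a subgraph of minimum degree at least $(1-\mu)k$, then $G$ contains every tree on $k$ vertices.*

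We prove from first principles the following stronger statement, conjectured by Erdős and Sós [3].

**Theorem 1.** *Let $T$ be a tree on $k\ge2$ vertices. If a graph $G$ with $n$ vertices and $m$ edges contains no copy of $T$, then $2m\le (k-2)n$.*

Since $d(G)=2m/n$ and the case $k=1$ is trivial, Theorem 1 implies Theorem A for every $\mu$. Neither robustness nor the subgraph of large minimum degree is needed.

### Previous proofs

The proof of Theorem A in [7] is a long structural analysis that relies on three earlier tree-embedding theorems. Theorem 1 was first proved in 2026 by GPT-6 Astra; see Adamczewski and Bloom [1, Appendix B.4] and the expositions of Wood [10] and Cummings [2]. The simplest proofs I know of are two streamlined versions of that argument.

- **Riordan and Scott [8]** prove by induction a stronger statement, about the expected number of edges that jump over a rooted copy of the tree in a random ordering. If the root is a leaf, they exchange the ends of an edge. Otherwise they split the tree in two, apply induction to both parts, and combine the bounds by inclusion–exclusion. They then use a second bijection, which moves a shortest interval containing a copy of one part.
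- **Frederickson [4]** uses random cyclic orderings and trees rooted at a vertex and an edge. His induction rests on a pivoting lemma and a gluing lemma, each with its own bijection.

### What is new

The contribution is the proof in Section 2, which to my knowledge is new. It needs no strengthened hypothesis, induction, case distinction, or splitting and gluing of trees. It never asks whether an interval of the ordering contains a copy of some subtree. It follows one run of the greedy algorithm, and its single lemma comes down to the fact that all neighbours of a vertex except its parent are its children.

Section 3 is not needed for Theorem 1. It shows that one random greedy pass finds $T$ with probability at least $1-(k-2)/d(G)$. It also shows that the same proof gives the known extensions to antidirected trees and to hypergraphs.

### What is borrowed

The idea of counting orderings of the host graph, so as to compare $2m(n-1)!$ with $(k-2)\,n!$, is due to GPT-6 Astra [1]. That proof also rearranges blocks of an ordering. As noted in [6], it has a precursor in an argument of Perles for paths. Our lemma is an analogue of the familiar fact that a tree-indexed random walk, started on a uniformly random edge, has a law that does not depend on the root. See [5] for related work on counting trees.

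## 2. The proof

A *search order* of a tree $S$ on $j\ge 2$ vertices is a list $x_1,\dots,x_j$ of its vertices in which each $x_i$ with $i\ge2$ has exactly one earlier neighbour, its *parent* $p_i$. A search order can start at any vertex: list the vertices by their distance from it.

A *deck* of a graph $H$ is an ordering of $V(H)$ whose first two vertices are adjacent. Given a search order of $S$ and a deck of $H$, we try to build an embedding $\varphi$ of $S$ in $H$ as follows.

> **Greedy rule.** Send $x_1,x_2$ to the first two vertices of the deck, in that order. For $i=3,\dots,j$, send $x_i$ to the first vertex of the deck that comes after $\varphi(x_{i-1})$ and is adjacent to $\varphi(p_i)$.

If the required vertex always exists, we say that the deck *produces* $\varphi$. Otherwise the rule *gets stuck*. For a given search order, each deck produces at most one embedding.

**Lemma 2 (re-rooting).** *The number of decks that produce a given embedding $\varphi$ of $S$ in $H$ is the same for all search orders of $S$.*

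*Proof.* The decks that produce $\varphi$ are exactly the orderings of $V(H)$ of the form
$$\varphi(x_1)\ \varphi(x_2)\ B_3\ \varphi(x_3)\ B_4\ \varphi(x_4)\ \cdots\ B_j\ \varphi(x_j)\ R,$$
where $B_3,\dots,B_j,R$ are possibly empty sequences and $B_i$ contains no neighbour of $\varphi(p_i)$. So we are counting the ways to arrange the vertices outside the image of $\varphi$ into such sequences.

Permuting the list $p_3,\dots,p_j$ merely permutes the roles of the $B_i$. Hence the count depends on the search order only through the number of times each vertex $x$ of $S$ occurs in this list. That number is always $\deg_S(x)-1$: regarding $x_2$ as the parent of $x_1$, each vertex occurs once for each neighbour other than its parent. ∎

**Proof of Theorem 1.** Form $H$ from $G$ by adding a new vertex $*$ adjacent to every vertex of $G$. Fix a search order $x_1,\dots,x_k$ of $T$.

Exactly $2m\,(n-1)!$ decks of $H$ begin with an edge of $G$. Apply the greedy rule to any one of them. Until it uses $*$, the rule can neither skip $*$ nor get stuck, because $*$ is adjacent to every other vertex. As $G$ contains no copy of $T$, the rule must send some $x_j$ with $3\le j\le k$ to $*$.

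Fix $j$, and let $T_j$ be the subtree of $T$ on $x_1,\dots,x_j$. The decks on which $x_j$ is sent to $*$ are those that produce an embedding $\varphi$ of $T_j$ with $\varphi(x_j)=*$. By Lemma 2, summed over all such $\varphi$, the number of these decks is unchanged if we switch to a search order of $T_j$ that starts at $x_j$. After the switch, every deck being counted starts with $*$, so there are at most $n!$ of them.

Summing over the $k-2$ values of $j$ gives
$$2m\,(n-1)!\le (k-2)\,n!,$$
that is, $2m\le(k-2)n$. ∎

This completes the proof of Theorem 1, and hence of Theorem A.

**Example.** Let $S$ have edges $ab,bc,bd,ce$. Suppose $\varphi(e)=*$, and write $a,b,c,d$ also for the images of these vertices. The decks that produce $\varphi$ under two different search orders are as follows.

| Search order | Decks producing $\varphi$ |
|---|---|
| $a,b,c,d,e$ | $a\ \ b\ \ B\ \ c\ \ B'\ \ d\ \ C\ \ {*}\ \ R$ |
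| $e,c,b,a,d$ | ${*}\ \ c\ \ C\ \ b\ \ B\ \ a\ \ B'\ \ d\ \ R$ |

In both rows, $B$ and $B'$ contain no neighbour of $b$, the sequence $C$ contains no neighbour of $c$, and $R$ is unrestricted.

## 3. Further consequences of the argument

### 3.1 The success probability of the greedy rule

**Theorem 3.** *Let $G$ have average degree $d>0$, and fix any search order of a tree $T$ on $k\ge2$ vertices. A uniformly random deck of $G$ produces an embedding of $T$ with probability at least $1-(k-2)/d$.*

*Proof.* Let $G$ have $n$ vertices and $m$ edges, and define $H$ as above. Choose uniformly one of the $2m(n-1)!$ decks of $H$ that begin with an edge of $G$.

The bound $n!$ for each $j$ did not use the assumption that $G$ contains no copy of $T$. So the rule uses $*$ with probability at most
$$\frac{(k-2)\,n!}{2m\,(n-1)!}=\frac{k-2}{d}.$$
Otherwise it embeds all of $T$ before reaching $*$, and deleting $*$ from the deck does not affect the run. Finally, deleting $*$ from our random deck gives a uniformly random deck of $G$. ∎

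A pass makes at most $n-2$ adjacency tests and never backtracks. If $d>k-2$, it succeeds with probability at least $(2m-(k-2)n)/(2m)\ge 1/(2m)$. So independent passes find $T$ after at most $2m$ attempts in expectation.

### 3.2 Antidirected trees

An oriented tree is *antidirected* if each vertex is a source or a sink. Digraphs have no loops or repeated arcs, but may have opposite arcs. The following result was proved by Riordan and Scott [8], by Santos, Stein and Williams [9], and by GPT-6 Astra (see [4]).

**Theorem 4.** *Let $T$ be an antidirected tree on $k\ge2$ vertices. If a digraph $G$ with $n$ vertices and $m$ arcs contains no copy of $T$, then $m\le(k-2)n$.*

*Proof.* Join $*$ to every vertex of $G$ in both directions. A deck must now begin with an arc directed like the arc between the first two vertices of the search order in use. The greedy rule looks for an out-neighbour of $\varphi(p_i)$ if $p_i$ is a source, and for an in-neighbour if $p_i$ is a sink.

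For fixed $\varphi$, the condition on $B_i$ still depends only on $p_i$, so Lemma 2 holds with the same proof. There are $m(n-1)!$ decks that begin with an arc of $G$. The proof of Theorem 1 therefore gives $m(n-1)!\le(k-2)\,n!$. ∎

### 3.3 Kalai's conjecture

Let $r\ge2$. A *search order* of an $r$-uniform hypergraph $S$ is a list $x_1,\dots,x_j$ of its vertices such that the edges of $S$ are
$$e_r=\{x_1,\dots,x_r\}\qquad\text{and}\qquad e_i=P_i\cup\{x_i\}\quad(r<i\le j),$$
where each $P_i$ is an $(r-1)$-subset of an earlier edge. A *tight tree* is a hypergraph that has a search order. The *shadow* $\partial G$ of an $r$-uniform hypergraph $G$ is the set of all $(r-1)$-subsets of its edges.

The following form of Kalai's conjecture was proved by GPT-6 Astra; see Mubayi and Verstraëte [6], and also [4].

**Theorem 5.** *Let $T$ be an $r$-uniform tight tree with $t$ edges. If an $r$-uniform hypergraph $G$ with $m$ edges contains no copy of $T$, then $rm\le(t-1)|\partial G|$.*

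*Proof.* We first check two facts about a tight tree $S$.

*(a) In every search order, a set $P\in\partial S$ that lies in exactly $s$ edges occurs exactly $s-1$ times among the $P_i$.*

Suppose $P\subset e_i$. If $P$ lies in an earlier edge, then $x_i\notin P$, so $P=P_i$. Conversely, $P_i$ always lies in an earlier edge. Thus $P$ occurs once for each edge containing it except the first.

*(b) A search order can start with any edge $e$, with the vertices of $e$ in any order.*

The first $r$ vertices of a search order can be permuted freely, which settles the case of one edge. In general, use induction on the number of edges. If $e\ne e_j$, take a search order of $S-x_j$ that starts with $e$, and append $x_j$. If $e=e_j$, take a search order of $S-x_j$ whose first $r-1$ vertices form $P_j$, and put $x_j$ in front.

Now assume $m\ge1$, and let $n=|V(G)|$. Form $H$ by adding to $G$ a vertex $*$ and the edges $P\cup\{*\}$ for all $P\in\partial G$. A deck is an ordering of $V(H)$ whose first $r$ vertices form an edge. The greedy rule sends $x_1,\dots,x_r$ to these vertices, and sends each later $x_i$ to the first vertex after $\varphi(x_{i-1})$ that forms an edge with $\varphi(P_i)$. For fixed $\varphi$, the condition on the skipped sequence $B_i$ depends only on $P_i$. So Lemma 2 holds, by (a).

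Consider the $r!\,m\,(n+1-r)!$ decks that begin with an edge of $G$. Until $*$ is used, each $\varphi(P_i)$ lies in $\partial G$, so the rule can neither skip $*$ nor get stuck. Hence it sends one of the $t-1$ vertices $x_j$ with $j>r$ to $*$.

For each such $j$, use (b) and Lemma 2 to re-root the tight tree on $x_1,\dots,x_j$ at $x_j$. This shows that the number of decks sending $x_j$ to $*$ is at most the number of decks that start with $*$, which is $(r-1)!\,|\partial G|\,(n+1-r)!$. Summing over $j$ and cancelling gives $rm\le(t-1)|\partial G|$. ∎
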